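\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Inscribed simplicial polytopes.\\ Laguerre geometry and face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in every dimension, each $f$-vector of a simplicial polytope is attained by a simplicial polytope whose vertices lie on a sphere. This answers the simplicial case of a question of Gonska and Ziegler and determines the face numbers of Delaunay triangulations of a simplex. The vertices are first placed on a curve on an analogue of the Blaschke cylinder of Laguerre geometry. They are then carried to an ellipsoid within a pencil of quadrics containing the cylinder. Applied to a curve with a group law, the same method proves Erickson's conjecture that $\Omega(n^{d+1})$ insphere queries are needed to decide whether $d+2$ of $n$ given points in $\R^d$ are cospherical.
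\end{abstract}

\section{Introduction}

A convex polytope is {\em inscribed} if its vertices lie on a sphere. Steiner asked in 1832 whether every three-dimensional polytope has an inscribed realisation. Steinitz showed that this is not so, and the inscribable types in dimension three were eventually characterised by Rivin \cite{R}. In higher dimensions no comparable description is available; we refer to \cite{PZ} for a survey. Stereographic projection turns inscribed simplicial polytopes into Delaunay triangulations \cite{Br}, so that the subject also belongs to computational geometry.

Since inscribability restricts the combinatorial type, Gonska and Ziegler \cite{GZ} asked whether it also restricts the $f$-vector, that is, the numbers of faces of the various dimensions. In dimension three it does not. For general polytopes of dimension four it does, as Doolittle et al.\ \cite{DLLSSZ} showed by means of the simple polytope dual to the cyclic $4$-polytope with eight vertices. The case of simplicial polytopes is of particular interest because their $f$-vectors are completely described by the $g$-theorem of Billera and Lee \cite{BL} and Stanley \cite{St}. Here, the two extremes are known to be attained by inscribed polytopes: cyclic polytopes are inscribable \cite{Se,GZ}, as are many other neighbourly polytopes \cite{GP}, and so are certain stacked polytopes with any number of vertices \cite{GZ}. Low dimensions are studied in \cite{G}. To our knowledge, the question has remained open for simplicial polytopes of arbitrary dimension.

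Our principal aim is to answer it. We prove that {\em every $f$-vector of a simplicial $d$-polytope is the $f$-vector of an inscribed simplicial $d$-polytope} (Theorem~\ref{t.main}). More precisely, all Billera--Lee polytopes are inscribable, and we give formulae for their vertices. As a consequence, we obtain the complete list of $f$-vectors of Delaunay triangulations whose convex hull is a simplex (Corollary~\ref{c.delaunay}).

The approach is taken from the work of Bobenko, Schief and Techter \cite{BST} on checkerboard incircular nets. They represent the lines of a net by points of a curve on the Blaschke cylinder, regard the cylinder as one member of a pencil of quadrics, and parametrise the curve so that coplanarity of points becomes an addition law. We use these ingredients in higher dimensions. The advantage of the cylinder over the sphere is that its equation involves only three coordinates, so that it contains many curves which no sphere contains. On the other hand, it belongs to a pencil in which it is a limit of ellipsoids. Hence any finite system of strict inequalities which can be satisfied on the cylinder can be satisfied on a sphere (Section~\ref{s.laguerre}). In dimension three, this passage from the cylinder to the sphere occurs in the work of Danciger, Maloni and Schlenker \cite{DMS}. The simplicial complexes in Section~\ref{s.BL}, and their realisation by projecting a cyclic polytope, are due to Billera and Lee. What is added here is the observation that, for a suitable centre of projection, the projected moment curve lies on the cylinder.

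A second application concerns the detection of spherical degeneracies. Erickson and Seidel \cite{ES} proved that $\Omega(n^3)$ incircle queries are needed to decide whether four of $n$ points in the plane are concyclic. Their proof of the corresponding bound $\Omega(n^{d+1})$ in $\R^d$ had to be withdrawn. The bound was recovered for the variant in which only spheres of finite radius count as degeneracies, and Erickson conjectured it for the original problem \cite{E96,E99}. His method calls for a real curve of degree $d+2$ with a group law on the sphere $\Sph^d$. For even $d$, such curves appear in the work of Lin and Swanepoel \cite{LS}, but for odd $d$ they cannot exist. They do exist on the cylinder, and in Section~\ref{s.degeneracy} we deduce the conjecture for all $d\geq2$ (Theorem~\ref{t.queries}), with the best leading constant that the method can give. The facts about stereographic projection which we use are collected in the Appendix.

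\section{Inscribed polytopes. Definition and elementary properties}
\label{s.elementary}

\begin{definition}
A $d$-polytope in $\R^d$ is {\em inscribed} if all its vertices lie on the unit sphere $\Sph^{d-1}$. A polytope is {\em inscribable} if it is combinatorially equivalent to an inscribed one.
\end{definition}

Consider a simplicial complex whose facets all have $m$ vertices, and let $f_i$ be the number of its $i$-dimensional faces, with $f_{-1}=1$. Its $h$-vector is defined by
\[
 \sum_{i=0}^m h_i\,\xi^{m-i}=\sum_{i=0}^m f_{i-1}(\xi-1)^{m-i}.
\]
For the boundary of a simplicial $d$-polytope we have $m=d$, and the {\em $g$-vector} is given by $g_0=1$ and $g_i=h_i-h_{i-1}$ for $1\leq i\leq\lfloor d/2\rfloor$. By the Dehn--Sommerville relations $h_i=h_{d-i}$, the $g$-vector and the $f$-vector determine each other. In particular, $f_0=g_1+d+1$.

An {\em order ideal} is a non-empty set of monomials which contains all divisors of its members. A sequence $(g_j)$ is an {\em M-sequence} if some order ideal has exactly $g_j$ members of degree $j$ for each $j$.

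\begin{theorem}[$g$-theorem \cite{BL,St}]\label{t.g}
A sequence $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is the $g$-vector of a simplicial $d$-polytope if and only if it is an M-sequence.
\end{theorem}

It is convenient to describe polytopes in homogeneous coordinates.

\begin{definition}
A finite family of vectors $a_i\in\R^{d+1}$, $i\in I$, is a {\em simplicial configuration} if
\begin{enumerate}
\item[(i)] it spans $\R^{d+1}$ and some linear form is positive on all $a_i$,
\item[(ii)] every facet of the cone generated by the family contains exactly $d$ of the $a_i$, and every $a_i$ lies on a facet.
\end{enumerate}
Its {\em type} is the simplicial complex on $I$ generated by the index sets of the facets.
\end{definition}

Any bounded section of the cone is then a simplicial $d$-polytope whose boundary complex is the type. The type is unchanged by invertible linear maps and by positive rescaling of the individual vectors. We also need its well-known stability.

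\begin{lemma}\label{l.stable}
Any family sufficiently close to a simplicial configuration is a simplicial configuration of the same type.
\end{lemma}

\begin{proof}
Condition (i) is open. If $G$ is the index set of a facet, then the $a_i$ with $i\in G$ are independent and all other vectors lie strictly on one side of their span. This persists under small perturbations, so that all old facets remain facets. Each ridge of an old facet lies in a second old facet. Since the facets of a polytope are connected through ridges, there are no further facets.
\end{proof}

\section{Laguerre geometric description of inscribed configurations}
\label{s.laguerre}

In Laguerre geometry, the oriented lines of the plane are the points of the Blaschke cylinder $\Sph^1\times\R\subset\R^3$; see \cite{BST}. We use the analogue $\Sph^1\times\R^{m-2}\subset\R^m$, $m\geq3$. In homogeneous coordinates $a=(x_0,x_1,x_2,y)\in\R^3\times\R^{m-2}$, we set
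\begin{equation}\label{e.Z}
 \cZ=\Big\{a\neq0:\ x_0=\sqrt{x_1^2+x_2^2}\Big\}
\end{equation}
and again call $\cZ$ the {\em Blaschke cylinder}. The sign of $x_0$ is part of the definition. The points at infinity $(0,0,0,y)$, which form the vertex of the cylinder, are included.

\subsection{A pencil of quadrics}

The cylinder is the member $\eps=0$ of the pencil
\begin{equation}\label{e.pencil}
 \cQ_\eps:\quad x_0^2=x_1^2+x_2^2+\eps^2|y|^2,
\end{equation}
whose members with $\eps>0$ are ellipsoids. For $a\in\cZ$ and $\eps>0$, we define
\begin{equation}\label{e.sigma}
 \nu_\eps(a)=\sqrt{x_1^2+x_2^2+\eps^2|y|^2},\qquad
 \rho_\eps(a)=(\nu_\eps(a),x_1,x_2,y),\qquad
 \sigma_\eps(a)=\frac{(x_1,x_2,\eps y)}{\nu_\eps(a)}.
\end{equation}
Since $a\neq0$, we have $\nu_\eps(a)>0$, even at the vertex. Thus $\rho_\eps(a)$ lies on $\cQ_\eps$ and $\sigma_\eps$ is a continuous map from $\cZ$ to $\Sph^{m-1}$. Moreover,
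\begin{equation}\label{e.key}
 |\rho_\eps(a)-a|\leq\eps|y|,\qquad
 (1,\sigma_\eps(a))=\frac{\Lambda_\eps\,\rho_\eps(a)}{\nu_\eps(a)},\qquad
 \Lambda_\eps=\operatorname{diag}(1,1,1,\eps,\ldots,\eps).
\end{equation}
In words, up to a linear map and positive rescaling, the points on the sphere are a small perturbation of the points on the cylinder. This has two consequences.

\begin{theorem}[Transfer theorem]\label{t.transfer}
\leavevmode
\begin{enumerate}
\item[(i)] Let $(a_i)_{i\in I}$ be a simplicial configuration in $\cZ$. For all sufficiently small $\eps>0$, the points $\sigma_\eps(a_i)$ are the vertices of an inscribed simplicial $m$-polytope of the same type.
\item[(ii)] Let $\mathcal K\subset\cZ^{m+1}$ be a compact set on which $\det(a_0,\ldots,a_m)$ does not vanish. For all sufficiently small $\eps>0$, the determinant of the vectors $(1,\sigma_\eps(a_0)),\ldots,(1,\sigma_\eps(a_m))$ has the same sign as $\det(a_0,\ldots,a_m)$ everywhere on $\mathcal K$.
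\end{enumerate}
\end{theorem}

\begin{proof}
By the inequality in \eqref{e.key}, $\rho_\eps$ tends to the identity uniformly on compact sets. For small $\eps$ it therefore preserves the type in (i), by Lemma~\ref{l.stable}, and the sign of the determinant in (ii). By the identity in \eqref{e.key}, the vectors $(1,\sigma_\eps(a_i))$ arise from the $\rho_\eps(a_i)$ by a linear map of positive determinant and by positive rescaling. Neither operation affects the type or the sign.
\end{proof}

\subsection{Curves on the Blaschke cylinder}

Let $V$ be a real vector space of functions of $t$ of dimension $m+1$. Evaluation at $t$ defines a curve $\gamma(t)$ in the dual space $V^*$, and any basis of $V$ is a system of coordinates on $V^*$. Suppose that $V$ contains three independent functions of one of the forms
\begin{equation}\label{e.triple}
 (x_0,x_1,x_2)=w(t)\,(1+t^2,\,1-t^2,\,2t)
 \qquad\text{or}\qquad
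 (x_0,x_1,x_2)=w(t)\,(1,\,\cos t,\,\sin t),
\end{equation}
and complete them to a basis in any way. Then $x_0^2=x_1^2+x_2^2$ along the curve, and we arrive at the following criterion.

\begin{lemma}\label{l.curve}
In these coordinates, $\gamma(t)\in\cZ$ for every $t$ with $w(t)\geq0$ and $\gamma(t)\neq0$.
\end{lemma}

\begin{remark}
A real curve of odd degree meets every real hyperplane and hence does not lie on a sphere. It may lie on the cylinder by passing through the vertex, which happens at the zeros of $w$. For $m=3$, the curves in the next two sections are singular quartics in which the cylinder meets a second quadric. They are hypercycle base curves in the terminology of \cite{BST}.
\end{remark}

\section{An explicit representation of inscribed Billera--Lee polytopes}
\label{s.BL}

We fix an M-sequence $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ and put $s=g_1$. Polygons and simplices are inscribable, so that we may assume $d\geq3$ and $s\geq1$. We write
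\[
 d+1=2k+e,\quad e\in\{0,1\},\qquad n=s+2k,\qquad I=\{1-e,\ldots,n\}.
\]
Thus $k\geq2$ and $|I|=s+d+1$. If $e=0$, then $\lfloor d/2\rfloor=k-1$ and we set $g_k=0$. If $e=1$, then $\lfloor d/2\rfloor=k$. The first two subsections are a version of the construction in \cite{BL}. We include proofs because the precise form of the centre of projection is essential.

\subsection{The simplicial ball}

A monomial of degree at most $k$ in the variables $X_1,\ldots,X_s$ may be written as $X_{\alpha_1}\cdots X_{\alpha_k}$ with $X_0=1$ and
\[
 0\leq\alpha_1\leq\cdots\leq\alpha_k\leq s.
\]
We identify it with the sequence $\alpha$, so that $\deg\alpha$ is the number of non-zero entries. We say that $\alpha$ {\em precedes} $\beta$ if $\alpha_i<\beta_i$ at the largest index $i$ at which they differ. Let $\cM$ consist of the first $g_j$ monomials of degree $j$ for $j=0,\ldots,k$. By Macaulay's theorem \cite{Ma} (see also \cite[Chapter 8]{Zi}), $\cM$ is an order ideal. It contains all monomials of degree at most one.

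To each $\alpha$ we assign the $(d+1)$-element subset
\begin{equation}\label{e.F}
 F(\alpha)=\{l\in I: l\leq 0\}\ \cup\ \bigcup_{i=1}^k\{\alpha_i+2i-1,\ \alpha_i+2i\}
\end{equation}
of $I$, and refer to $\{\alpha_i+2i-1,\alpha_i+2i\}$ as its $i$th pair. Let $\cB$ be the simplicial complex with facets $F(\alpha)$, $\alpha\in\cM$. Its boundary $\partial\cB$ is generated by the $d$-element sets which lie in exactly one facet.

\begin{lemma}[\cite{BL}]\label{l.ball}
The complex $\cB$ is a $d$-dimensional ball, and $\partial\cB$ has the $g$-vector $(g_0,\ldots,g_{\lfloor d/2\rfloor})$.
\end{lemma}

\begin{proof}
Order the facets by precedence and put $R(\alpha)=\{\alpha_i+2i:\alpha_i>0\}$. We claim that a subset of $F(\alpha)$ lies in no earlier facet if and only if it contains $R(\alpha)$.

If $\alpha'$ precedes $\alpha$ and $i$ is the largest index at which they differ, then $\alpha_i+2i$ belongs to $R(\alpha)$ but not to $F(\alpha')$. Conversely, let $\alpha_i>0$ and let $l$ be the smallest index with $\alpha_l=\alpha_i$. Lowering the entries $\alpha_l,\ldots,\alpha_i$ by one gives a monomial $\alpha'$ which precedes $\alpha$ and satisfies $F(\alpha)\setminus F(\alpha')=\{\alpha_i+2i\}$. If $\alpha_i\geq2$, then $\alpha'$ has the same degree as $\alpha$, and if $\alpha_i=1$, then it divides $\alpha$. In both cases $\alpha'\in\cM$, which proves the claim.

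The order is therefore a shelling, and $h_j(\cB)$ is the number of $\alpha\in\cM$ with $|R(\alpha)|=j$. This is $g_j$ for $j\leq\lfloor d/2\rfloor$ and zero otherwise. By Gale's evenness condition, $\cB$ is a subcomplex of the boundary of a cyclic $(d+1)$-polytope. Being shellable with $h_{d+1}=0$, it is a ball. The assertion now follows from the identity
\[
 h_j(\partial\cB)-h_{j-1}(\partial\cB)=h_j(\cB)-h_{d+1-j}(\cB),
\]
which holds for every simplicial $d$-ball \cite{MW}.
\end{proof}

In particular, $\partial\cB$ has $s+d+1$ vertices, so that its vertex set is all of $I$.

\subsection{The centre of projection}

Define integers $t_0<t_1<\cdots<t_n$ by $t_0=1$ and $t_l=(k+2)\,t_{l-1}^{\,d+1}$, so that
\begin{equation}\label{e.growth}
 t_l-t_{l-1}\geq(k+1)\,t_{l-1}^{\,d+1}.
\end{equation}
Let $\Pi$ be the space of real polynomials of degree at most $d+1$, and let $[f]$ denote the coefficient of $t^{d+1}$ in $f\in\Pi$. The cone
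\[
 K=\{f\in\Pi:\ f(t_l)\geq0\ \text{for all}\ l\in I\}
\]
is pointed and contains the constant $1$ in its interior. Since a non-zero $f$ has at most $d+1$ zeros, $K$ is a cone over a simple polytope, namely the dual of a cyclic polytope. Each extreme ray is spanned by $p_F$ or $-p_F$, where
\[
 p_F(t)=\prod_{l\in F}(t-t_l),\qquad F\subset I,\quad |F|=d+1.
\]
We have $p_F\in K$ if and only if each element of $I\setminus F$ is exceeded by an even number of elements of $F$, that is, if and only if $F=F(\alpha)$ for some monomial $\alpha$. Extreme rays of the form $-p_F$ exist as well, because $1-\delta t^{d+1}\in K$ for small $\delta>0$.

For $2\leq j\leq k$, we put
\[
 b_j=2(k-j)+1,\qquad \varphi_j(\alpha)=p_{F(\alpha)}(t_{b_j})\geq0.
\]
If $\deg\alpha<j$, then $\alpha_{k-j+1}=0$, so that $b_j\in F(\alpha)$ and $\varphi_j(\alpha)=0$. If $\deg\alpha=j$, then $b_j\notin F(\alpha)$ and $\varphi_j(\alpha)>0$.

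\begin{lemma}\label{l.gap}
If $\alpha\in\cM$, $\beta\notin\cM$ and $\deg\beta=j$, then $\varphi_j(\beta)\geq(k+1)\,\varphi_j(\alpha)$.
\end{lemma}

\begin{proof}
We may assume that $\deg\alpha\geq j$. Replacing the first $k-j$ entries of $\alpha$ by zeros gives a divisor of degree $j$. It lies in $\cM$ and hence precedes $\beta$. Consequently, there is an index $i>k-j$ such that $\alpha_i<\beta_i$ and all later entries of $\alpha$ and $\beta$ agree. Put $q=\beta_i+2i$ and note that $q>b_j$.

Both $\varphi_j(\alpha)$ and $\varphi_j(\beta)$ are products of factors $|t_{b_j}-t_l|$. The pairs after the $i$th contribute the same positive factor to both, and we cancel it. The remaining elements of $F(\alpha)$ are at most $q-1$, so that their contribution is at most $t_{q-1}^{\,d+1}$. The remaining factors of $\varphi_j(\beta)$ are positive integers, and one of them is $t_q-t_{b_j}\geq t_q-t_{q-1}$. The claim follows from \eqref{e.growth}.
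\end{proof}

If some monomial of degree $j$ is missing from $\cM$, let $\mu_j>0$ be the minimum of $\varphi_j$ over all such monomials and put $c_j=(k+1)/(k\mu_j)$. Otherwise put $c_j=0$. The centre of projection is the linear form
\begin{equation}\label{e.z}
 z(f)=-[f]+\sum_{j=2}^k c_j\,f(t_{b_j}),\qquad f\in\Pi.
\end{equation}
Let $V=\ker z$, which has dimension $d+1$, and let $\gamma(t)\in V^*$ be evaluation at $t$.

\begin{lemma}\label{l.type}
The vectors $\gamma(t_l)$, $l\in I$, form a simplicial configuration of type $\partial\cB$.
\end{lemma}

\begin{proof}
We first determine the sign of $z$ on the extreme rays of $K$. We have
\[
 z(p_{F(\alpha)})=-1+\sum_{j=2}^k c_j\,\varphi_j(\alpha),
\]
and all terms of the sum are non-negative. If $\alpha\in\cM$, then each term is at most $1/k$ by Lemma~\ref{l.gap}, and the value is negative. If $\alpha\notin\cM$, then $\deg\alpha\geq2$, the term with $j=\deg\alpha$ exceeds $1$, and the value is positive. Finally, if $-p_F\in K$, then $z(-p_F)\geq1$. Hence $z$ is negative on the rays which correspond to the facets of $\cB$, and positive on all others.

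It follows that $V$ meets the interior of $K$ and contains no extreme ray. The extreme rays of $K\cap V$ are thus the intersections of $V$ with those two-dimensional faces of $K$ which join a negative ray to a positive one. Since $K$ is a cone over a simple polytope, these faces correspond to the $d$-element sets $G$ which lie in exactly one facet of $\cB$. A polynomial in the relative interior of such a face vanishes at $t_l$, $l\in I$, precisely when $l\in G$.

The vectors $\gamma(t_l)$ generate the dual cone of $K\cap V$. They span $V^*$ because $K\cap V$ is pointed, and any element of $V$ in the interior of $K$ is positive on all of them. The facets of their cone correspond to the extreme rays of $K\cap V$, and hence have the sets $G$ as index sets. These are the facets of $\partial\cB$, and they cover $I$.
\end{proof}

\subsection{Construction of inscribed polytopes}

The form \eqref{e.z} involves only the leading coefficient and the values at the nodes $t_1,t_3,\ldots,t_{2k-3}$. No term with $j=1$ was needed, since every variable belongs to $\cM$. This leaves just enough room for the cylinder. The polynomial
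\begin{equation}\label{e.w}
 w(t)=\prod_{l\in I,\ l\leq 2k-3}(t-t_l)
\end{equation}
has degree $2k-3+e=d-2$ and vanishes at all $t_{b_j}$. Therefore
\[
 z(w)=z(tw)=z(t^2w)=0,\qquad z(t^3w)=-1.
\]
The polynomials $1,t,\ldots,t^{d-3},w,tw,t^2w,t^3w$ have the degrees $0,\ldots,d+1$ and form a basis of $\Pi$. Hence a basis of $V$ is given by
\begin{equation}\label{e.coordinates}
 \begin{gathered}
 x_0=(1+t^2)\,w,\qquad x_1=(1-t^2)\,w,\qquad x_2=2t\,w,\\
 y_i=t^i+\Big(\sum_{j=2}^k c_j\,t_{b_j}^{\,i}\Big)t^3w,\qquad i=0,\ldots,d-3.
 \end{gathered}
\end{equation}
Moreover, $w(t_l)=0$ for $l\leq2k-3$ and $w(t_l)>0$ for all other $l\in I$. By Lemma~\ref{l.curve}, the whole configuration of Lemma~\ref{l.type} lies on the Blaschke cylinder with $m=d$. Its first $d-2$ members lie in the vertex. Combining Theorem~\ref{t.transfer}\,(i) with Lemma~\ref{l.ball} and the necessity part of Theorem~\ref{t.g}, we obtain our main result.

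\begin{theorem}[$g$-theorem for inscribed polytopes]\label{t.main}
For every $d\geq2$, the $g$-vectors of inscribed simplicial $d$-polytopes are precisely the M-sequences $(g_0,\ldots,g_{\lfloor d/2\rfloor})$. Hence every $f$-vector of a simplicial polytope is attained by an inscribed simplicial polytope.

For $d\geq3$, $g_1\geq1$ and all sufficiently small $\eps>0$, such a polytope, with boundary complex $\partial\cB$, has as its vertices the unit vectors in the directions
\[
 \big(x_1(t_l),\ x_2(t_l),\ \eps y_0(t_l),\ \ldots,\ \eps y_{d-3}(t_l)\big),\qquad l\in I.
\]
\end{theorem}

\begin{remark}
Rational points are dense on the sphere, so that, by Lemma~\ref{l.stable}, the vertices may be chosen rational. In the Klein model, the theorem describes the $f$-vectors of simplicial ideal hyperbolic polytopes. By polarity, it describes those of simple polytopes circumscribed about a sphere.
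\end{remark}

\subsection{Delaunay triangulations of a simplex}

By a {\em Delaunay triangulation of a simplex} we mean the Delaunay subdivision of a set which consists of the vertices of a simplex and at least one point in its interior, provided that this subdivision is simplicial.

\begin{corollary}\label{c.delaunay}
For $d\geq3$, the $f$-vectors of Delaunay triangulations of a simplex in $\R^{d-1}$ are precisely the vectors $(f_0,\ldots,f_{d-2},f_{d-1}-1)$, where $(f_0,\ldots,f_{d-1})$ is the $f$-vector of a simplicial $d$-polytope.
\end{corollary}

\begin{proof}
Lift the points of such a triangulation to the paraboloid by $p\mapsto(p,|p|^2)$. The convex hull is a simplicial $d$-polytope whose lower facets form the triangulation and which has a single upper facet. This proves necessity.

Conversely, let $g'$ be an M-sequence and let $\cB'$ be its ball, which is a single simplex if $g_1'=0$. Increase $g'_1$ by one. The new order ideal is the old one together with the new variable $X_s$. Hence the new ball $\cB$ is $\cB'$ together with the facet $F=F(0,\ldots,0,s)$, and this is the only facet containing the vertex $n$. The link of $n$ in $\partial\cB$ is the boundary of the simplex $F\setminus\{n\}$, and the faces of $\partial\cB$ not containing $n$ are the faces of $\partial\cB'$ other than $F\setminus\{n\}$. Now inscribe $\partial\cB$ by Theorem~\ref{t.main} and project stereographically from the vertex $n$. According to the Appendix, the result is a Delaunay triangulation of a simplex. It is isomorphic to $\partial\cB'$ with one facet removed.
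\end{proof}

\section{Spherical degeneracies}
\label{s.degeneracy}

We now fix $d\geq2$ and put $r=d+2$. Implied constants depend only on $d$. To points $p_1,\ldots,p_n\in\R^d$ belong the {\em insphere determinants} and the {\em orientation determinants}
\[
 D_T=\det\big(1,p_i,|p_i|^2\big)_{i\in T},\quad |T|=d+2,
 \qquad\qquad
 \det\big(1,p_i\big)_{i\in S},\quad |S|=d+1.
\]
The points are {\em spherically degenerate} if some $D_T$ vanishes, that is, if $d+2$ of them lie on a sphere or a hyperplane. An {\em insphere query} returns the sign of one $D_T$. The following notion is adapted from \cite{ES}.

\begin{definition}
Let $X=(p_1,\ldots,p_n)$ be {\em generic}, meaning that none of the above determinants vanishes. A set $T$ of $d+2$ indices is {\em collapsible} if there is a configuration $Y$ for which $D_T=0$, while all other insphere determinants and all orientation determinants have the same signs as for $X$.
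\end{definition}

\subsection{A curve with a group law}

Let $V$ be the space of real-valued linear combinations of the $r$ functions
\begin{equation}\label{e.trig}
 e^{\mathrm i\kappa t}\quad\big(\kappa=1-\tfrac r2,\ 2-\tfrac r2,\ \ldots,\ \tfrac r2-1\big),
 \qquad e^{\mathrm irt/2}+(-1)^re^{-\mathrm irt/2}.
\end{equation}
It has real dimension $r$. Given $\tau\in\R$, put $w=1$ if $r$ is even and $w=\sin\frac{t-\tau}2$ if $r$ is odd. The functions $w$, $w\cos t$, $w\sin t$ involve only frequencies $|\kappa|\leq1$ in the first case and $|\kappa|\leq\frac32$ in the second. Since $r\geq4$ and $r\geq5$ respectively, they belong to $V$. We use them as the first three coordinates on $V^*$. The curve $\gamma(t)\in V^*$ then lies on the Blaschke cylinder with $m=d+1$ for $\tau<t<\tau+2\pi$, by Lemma~\ref{l.curve}.

The next identity plays the role which the addition theorem for Jacobi elliptic functions has in \cite{BST}.

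\begin{lemma}\label{l.addition}
There is a real constant $C\neq0$ such that
\[
 \det\big(\gamma(\theta_1),\ldots,\gamma(\theta_r)\big)
 =C\,\sin\frac{\theta_1+\cdots+\theta_r}{2}\ \prod_{j<l}\sin\frac{\theta_l-\theta_j}{2}.
\]
\end{lemma}

\begin{proof}
Up to a non-zero constant, we may compute the determinant in the complex basis \eqref{e.trig}. Write $\Sigma=\theta_1+\cdots+\theta_r$ and let $\Delta$ be the product over $j<l$. The Vandermonde determinant of the numbers $e^{\mathrm i\theta_j}$ equals $C'e^{\mathrm i(r-1)\Sigma/2}\Delta$ with $C'\neq0$. If the last function in \eqref{e.trig} is replaced by $e^{\mathrm irt/2}$, then the determinant is $e^{\mathrm i(1-r/2)\Sigma}$ times the Vandermonde determinant, that is, $C'e^{\mathrm i\Sigma/2}\Delta$. If it is replaced by $e^{-\mathrm irt/2}$, then we obtain $(-1)^{r-1}C'e^{-\mathrm i\Sigma/2}\Delta$ in the same way. By linearity, the determinant equals $2\mathrm iC'\Delta\sin(\Sigma/2)$.
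\end{proof}

\subsection{Construction of configurations with many collapsible sets}

The choice of parameters below follows Erickson's argument for affine degeneracies \cite{E99}. The use of a cyclic group is in the spirit of the line arrangements of F\"uredi and Pal\'asti \cite{FP}.

\begin{theorem}\label{t.collapsible}
The maximum number of collapsible sets of a generic configuration of $n$ points in $\R^d$ is
\[
 \frac{2\,n^{d+1}}{(d+2)!}+O(n^d).
\]
\end{theorem}

\begin{proof}
{\em Lower bound.} Let $N=n+1>r$ and
\[
 \theta_j=\frac{2\pi j+\pi/r}{N}\quad(j=0,\ldots,n),\qquad \tau=\theta_0-\frac{\pi}{N}.
\]
For an $r$-element set $T\subset\{0,\ldots,n\}$, the sum
\[
 \Sigma_T=\sum_{j\in T}\theta_j=\frac{\pi}{N}\Big(1+2\sum_{j\in T}j\Big)
\]
has distance at least $\pi/N$ from $2\pi\Z$. By Lemma~\ref{l.addition}, any $r$ of the vectors $\gamma(\theta_j)$ are independent. Call $T$ {\em special} if $0\notin T$ and $\sum_{j\in T}j$ is congruent to $0$ or $-1$ modulo $N$. In that case, $\Sigma_T\equiv\pm\pi/N$ modulo $2\pi$.

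For a special set $T$, replace $\theta_j$ by $\theta_j\mp u$ for all $j\in T$, where
\[
 0\leq u\leq u_1=\frac{\pi}{N(r-\frac12)}.
\]
As $u_1<\pi/N$, the parameters keep their order and stay in the interval $(\tau,\tau+2\pi)$. Since $\pi/N<ru_1<2\pi/N$, the sum $\Sigma_T$ crosses $2\pi\Z$ exactly once, so that the determinant belonging to $T$ has opposite signs at $u=0$ and $u=u_1$. Any other $r$-element set shares at most $r-1$ elements with $T$. Its sum changes by at most $(r-1)u_1<\pi/N$, and its determinant never vanishes.

There are finitely many special sets. Hence the tuples just shown to have non-zero determinant form a compact set, and we may choose one $\eps$ for all of them in Theorem~\ref{t.transfer}\,(ii). Apply $\sigma_\eps$ to obtain $N$ points on $\Sph^d$ and, for each special $T$, a continuous motion of these points. During the motion, the determinant belonging to $T$ changes sign, and hence vanishes at some moment, while all others keep their signs. In particular, the points remain distinct.

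The point with index $0$ never moves, and we project stereographically from it. As explained in the Appendix, the determinants of the sets not containing $0$ become the insphere determinants of $n$ points in $\R^d$, and those of the sets containing $0$ become their orientation determinants. We thus have a generic configuration for which every special set is collapsible.

To count the special sets, fix one of the two residues and choose an ordered $(r-1)$-tuple of distinct elements of $\{1,\ldots,n\}$. There are $n^{r-1}-O(n^{r-2})$ choices, and the last element is then determined modulo $N$. The condition that it equals $0$, or the entry in a given position of the tuple, determines some entry of the tuple from the others, because $r-1\geq2$. This excludes $O(n^{r-2})$ choices. Hence there are $2n^{r-1}/r!-O(n^{r-2})$ special sets.

\medskip\noindent
{\em Upper bound.} We use the familiar argument for simplicial cells of an arrangement. Let $S$ be a set of $d+1$ indices and write $S=S'\cup\{a\}$. For $i,j\notin S'$, let $[i,j]$ be the insphere determinant with rows $S',i,j$ in this order. Modulo the vectors $(1,p_l,|p_l|^2)$ with $l\in S'$, the remaining vectors define distinct points of a real projective line.

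Suppose that $S\cup\{b\}$ is collapsible but $b$ is not one of the two neighbours of $a$ on this line. Then $\{a,b\}$ separates some pair $\{i,j\}$, so that
\[
 \frac{[a,i]\,[b,j]}{[a,j]\,[b,i]}<0.
\]
The four determinants have the same signs for the collapsed configuration $Y$. But there $[a,b]=0$, which forces the quotient to be $1$. This contradiction shows that $S$ lies in at most two collapsible sets. Their total number is therefore at most $\frac{2}{d+2}\binom{n}{d+1}$.
\end{proof}

\subsection{Insphere queries}

An algorithm which sees only the signs of determinants cannot distinguish $X$ from a collapsed configuration unless it inspects the collapsed set. This yields Erickson's conjecture.

\begin{theorem}\label{t.queries}
Let $d\geq2$. Any decision tree which uses insphere queries to decide whether $n$ points in $\R^d$ are spherically degenerate has depth at least
\[
 M=\frac{2\,n^{d+1}}{(d+2)!}-O(n^d),
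\]
even if the signs of all orientation determinants are supplied free of charge. A randomised algorithm of this kind with error probability at most $\eta<\frac12$ makes at least $(1-2\eta)M$ queries in expectation on some input.
\end{theorem}

\begin{proof}
Let $X$ be the configuration constructed in the proof of Theorem~\ref{t.collapsible}. Let $T$ be one of its $M$ or more collapsible sets and $Y$ the corresponding degenerate configuration. Until $T$ is queried, the algorithm receives the same answers on $X$ and on $Y$. Since the correct outputs differ, a decision tree must query $T$ on input $X$. If a randomised algorithm is run on $X$ and $Y$ with the same random choices, then its outputs differ with probability at least $1-2\eta$. Hence it queries $T$ on input $X$ with at least this probability. It remains to sum over $T$.
\end{proof}

\begin{remark}
The order $n^{d+1}$ matches the running time of the standard algorithm, which constructs the arrangement of hyperplanes dual to the lifted points \cite{EOS}. The theorem concerns the query model of \cite{ES} and makes no claim about algorithms with other primitives.
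\end{remark}

\begin{remark}
The transfer theorem preserves strict inequalities but not incidences. Accordingly, each collapsible set can be made cospherical on its own, but we do not claim that this can be done for all of them at once. The maximum number of spheres through exactly $d+2$ points, which was found for even $d$ in \cite{LS}, is not determined here for odd $d$.
\end{remark}

\appendix
\section{M\"obius geometry}

We recall the standard correspondence between $\Sph^d\subset\R^{d+1}$ and $\R^d$. After a rotation, the centre of the stereographic projection is the pole $o=(0,\ldots,0,1)$. The point $p\in\R^d$ then corresponds to
\[
 \hat p=\frac{(2p,\ |p|^2-1)}{|p|^2+1}\in\Sph^d .
\]
In terms of the invertible linear map $L(\xi,p,\zeta)=(\xi+\zeta,\,2p,\,\zeta-\xi)$, we have
\[
 (1,\hat p)=\frac{L(1,p,|p|^2)}{|p|^2+1},\qquad (1,o)=L(0,0,1).
\]
Hence, up to a positive factor and a fixed sign, the determinant of $d+2$ vectors $(1,\hat p_i)$ is the insphere determinant of the points $p_i$. If one of the vectors is replaced by $(1,o)$, then we obtain in the same way the orientation determinant of the remaining $d+1$ points.

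A hyperplane which meets the open unit ball and avoids $o$ cuts $\Sph^d$ in the image of a sphere in $\R^d$, and the side containing $o$ corresponds to the exterior of that sphere. A hyperplane through $o$ corresponds to a hyperplane in $\R^d$. Consequently, if $o,\hat p_1,\ldots,\hat p_n$ are the vertices of an inscribed simplicial $(d+1)$-polytope, then the facets not containing $o$ correspond to the simplices of the Delaunay triangulation of $p_1,\ldots,p_n$. The facets containing $o$ correspond to the facets of the convex hull of these points \cite{Br}. In Corollary~\ref{c.delaunay}, this is used with $d-1$ in place of $d$.

\begin{thebibliography}{99}\small

\bibitem{BL} L.\,J. Billera and C.\,W. Lee, A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes, {\em J. Combin. Theory Ser. A} {\bf 31} (1981) 237--255.

\bibitem{BST} A.\,I. Bobenko, W.\,K. Schief and J. Techter, Checkerboard incircular nets. Laguerre geometry and parametrisation, arXiv:1808.07254.

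\bibitem{Br} K.\,Q. Brown, Voronoi diagrams from convex hulls, {\em Inform. Process. Lett.} {\bf 9} (1979) 223--228.

\bibitem{DMS} J. Danciger, S. Maloni and J.-M. Schlenker, Polyhedra inscribed in a quadric, {\em Invent. Math.} {\bf 221} (2020) 237--300.

\bibitem{DLLSSZ} J. Doolittle, J.-P. Labb\'e, C. Lange, R. Sinn, J. Spreer and G.\,M. Ziegler, Combinatorial inscribability obstructions for higher dimensional polytopes, {\em Mathematika} {\bf 66} (2020) 927--953.

\bibitem{EOS} H. Edelsbrunner, J. O'Rourke and R. Seidel, Constructing arrangements of lines and hyperplanes with applications, {\em SIAM J. Comput.} {\bf 15} (1986) 341--363.

\bibitem{E96} J. Erickson, {\em Lower bounds for fundamental geometric problems}, PhD thesis, University of California, Berkeley (1996).

\bibitem{E99} J. Erickson, New lower bounds for convex hull problems in odd dimensions, {\em SIAM J. Comput.} {\bf 28} (1999) 1198--1214.

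\bibitem{ES} J. Erickson and R. Seidel, Better lower bounds on detecting affine and spherical degeneracies, {\em Discrete Comput. Geom.} {\bf 13} (1995) 41--57; erratum, {\bf 18} (1997) 239--240.

\bibitem{FP} Z. F\"uredi and I. Pal\'asti, Arrangements of lines with a large number of triangles, {\em Proc. Amer. Math. Soc.} {\bf 92} (1984) 561--566.

\bibitem{G} B. Gonska, {\em Inscribable polytopes via Delaunay triangulations}, PhD thesis, Freie Universit\"at Berlin.

\bibitem{GP} B. Gonska and A. Padrol, Neighborly inscribed polytopes and Delaunay triangulations, {\em Adv. Geom.} {\bf 16} (2016) 349--360.

\bibitem{GZ} B. Gonska and G.\,M. Ziegler, Inscribable stacked polytopes, {\em Adv. Geom.} {\bf 13} (2013) 723--740.

\bibitem{LS} A. Lin and K. Swanepoel, Ordinary hyperspheres and spherical curves, {\em Adv. Geom.} {\bf 21} (2021) 15--22.

\bibitem{Ma} F.\,S. Macaulay, Some properties of enumeration in the theory of modular systems, {\em Proc. London Math. Soc.} {\bf 26} (1927) 531--555.

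\bibitem{MW} P. McMullen and D.\,W. Walkup, A generalized lower-bound conjecture for simplicial polytopes, {\em Mathematika} {\bf 18} (1971) 264--273.

\bibitem{PZ} A. Padrol and G.\,M. Ziegler, Six topics on inscribable polytopes, in {\em Advances in Discrete Differential Geometry}, Springer (2016) 407--419.

\bibitem{R} I. Rivin, A characterization of ideal polyhedra in hyperbolic 3-space, {\em Ann. of Math.} {\bf 143} (1996) 51--70.

\bibitem{Se} R. Seidel, Exact upper bounds for the number of faces in $d$-dimensional Voronoi diagrams, in {\em Applied Geometry and Discrete Mathematics}, DIMACS Series {\bf 4}, Amer. Math. Soc. (1991) 517--529.

\bibitem{St} R.\,P. Stanley, The number of faces of a simplicial convex polytope, {\em Adv. Math.} {\bf 35} (1980) 236--238.

\bibitem{Zi} G.\,M. Ziegler, {\em Lectures on Polytopes}, Graduate Texts in Mathematics {\bf 152}, Springer (1995).

\end{thebibliography}

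\end{document}
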